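\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spr}{sp}

\begin{document}

\title{The number of shortcuts in spanning shortcut trees of tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\em spanning shortcut tree} of a tournament is obtained by choosing a root and recursing on its in-neighbors and on its out-neighbors. It determines a Hamiltonian path, and the other edges that point forward along this path are its {\em shortcuts}. Let $t(n)$ be the number of shortcuts that can be guaranteed in every $n$-vertex tournament. Yuster proved that $t(n)-\frac12\binom n2$ is $\Omega(n\log n)$ and $O(n\log^2 n)$. We improve the upper bound to $(\gamma+o(1))n\log_2^{3/2}n$, where $\gamma=\sqrt{2\ln 2}/6$.

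The new bound, including the constant $\gamma$, is the true value for almost all tournaments. Moreover, it is attained with high probability in {\em every} tournament once each edge is reversed independently with probability $p$, where $1/\log n\ll p\le 1/2$. It is also attained in almost all $n$-vertex sub-tournaments of every tournament of order $N\gg n$. Whether it is attained in all tournaments remains open.
\end{abstract}

\section{Introduction}

A {\em tournament} is an orientation of a finite complete graph. By R\'edei's theorem \cite{redei}, every tournament has a Hamiltonian path $v_1v_2\cdots v_n$. An edge $v_iv_j$ with $j>i+1$ is a {\em shortcut} of this path, and it is a {\em hop} if $j=i+2$. Yuster \cite{yuster} studied three extremal problems on paths with many shortcuts.

Two of them concern hops. He showed that there is always a Hamiltonian path with at least $(4n-10)/7$ hops, and a path on at least $n^{0.295}$ vertices having all of its hops. Dragani\'c et al.\ \cite{DDF} replaced $n^{0.295}$ with the optimal value $\lceil 2n/3\rceil$. The ordering built in their proof has at least $\lceil 2n/3\rceil-2$ hops, which matches a construction in \cite{yuster}, so both problems are solved.

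We consider the third problem. A {\em spanning shortcut tree} of a tournament $G$ is a binary tree on $V(G)$ in which the left subtree of each vertex consists of in-neighbors of that vertex, and the right subtree consists of out-neighbors. These are exactly the recursion trees of quicksort, run with the edges of $G$ as comparisons. The in-order of such a tree is a Hamiltonian path, and the shortcuts of this path are called the shortcuts of the tree. Let $t(G)$ be the maximum number of shortcuts of a spanning shortcut tree of $G$, and let $t(n)$ be the minimum of $t(G)$ over all tournaments with $n$ vertices.

For unrestricted Hamiltonian paths the corresponding value is $\frac12\binom n2+\Theta(n^{3/2})$, by results of Spencer \cite{spencer71,spencer80} and de la Vega \cite{vega}. For trees the second term is much smaller. Yuster \cite{yuster} proved that for large $n$,
$$
\frac{n\ln n}{5}-3122\;\le\; t(n)-\frac12\binom n2\;\le\; 4n\log^2 n\;,
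$$
and we are not aware of any later improvement. Our first result lowers the exponent of the logarithm in the upper bound from $2$ to $3/2$. Throughout the paper,
$$
\gamma=\frac{\sqrt{2\ln 2}}{6}=0.196\ldots
$$

\begin{theorem}\label{t:1}
For all sufficiently large $n$,
$$
\frac14 n\log n-\frac32 n\;\le\; t(n)-\frac12\binom n2\;\le\;\gamma n\log^{3/2}n+n\log n\;.
$$
\end{theorem}

The substance of the theorem is the upper bound. The lower bound is only a more careful solution of Yuster's recursion. As in \cite{yuster}, the upper bound comes from a random tournament, and our analysis of this construction is asymptotically exact.

\begin{theorem}\label{t:2}
A uniformly random tournament $G$ with $n$ vertices satisfies
$$
t(G)=\frac12\binom n2+(\gamma+o(1))n\log^{3/2}n
$$
with probability $1-o(1)$. With probability $1-o(1)$, a greedy algorithm finds a spanning shortcut tree with this many shortcuts in $O(n^2)$ time.
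\end{theorem}

One might hope to do better with a carefully designed tournament. Our last result shows that any such advantage is destroyed by a little randomness. We consider random edge reversals, a model studied by Krivelevich, Kwan and Sudakov \cite{KKS} for Hamiltonian cycles, and random vertex deletions. No assumption is made on the initial tournament.

\begin{theorem}\label{t:3}
For every $\eps>0$ there is a constant $C$ such that the following hold for all sufficiently large $n$.
\begin{enumerate}
\item[(i)] Let $H$ be any tournament with $n$ vertices and let $C/\log n\le p\le 1/2$. Obtain $G$ by reversing each edge of $H$ independently with probability $p$. With probability at least $1-1/n$,
$$
t(G)\ge\frac12\binom n2+(1-\eps)\gamma n\log^{3/2}n\;.
$$
\item[(ii)] Let $H$ be any tournament with $N\ge n$ vertices, and let $G$ be induced by a uniformly random set of $n$ of its vertices. With probability at least $1-1/n$,
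$$
t(G)\ge\frac12\binom n2+\Big(1-\frac nN-\eps\Big)\gamma n\log^{3/2}n\;.
$$
\end{enumerate}
\end{theorem}

If $H$ is uniformly random then so is $G$. Hence the constant $\gamma$ is optimal in (i), and in (ii) when $N/n\to\infty$. By (ii), deleting a random one percent of the vertices of any large tournament already produces a second term $\Omega(n\log^{3/2}n)$. We conjecture that $t(n)=\frac12\binom n2+(\gamma+o(1))n\log^{3/2}n$, but we do not prove this. For $t(n)$ itself, a factor of order $\sqrt{\log n}$ remains between the bounds of Theorem \ref{t:1}.

Section 2 contains the deterministic estimates, and Section 3 proves the upper bound. Section 4 proves an inequality for quadratic polynomials, from which we derive Theorems \ref{t:2} and \ref{t:3} in Section 5. We write $N^-(v)$ and $N^+(v)$ for the in-neighborhood and out-neighborhood of $v$, and $G[R]$ for the sub-tournament induced by $R$. The operator norm and the Frobenius norm of a matrix are $\|\cdot\|$ and $\|\cdot\|_F$. The logarithms $\log$ and $\ln$ have bases $2$ and $e$, respectively.

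\section{Surplus and gains}

Let $G$ be a tournament with $n$ vertices. Let $S$ be the matrix with zero diagonal in which $S_{xy}=1$ and $S_{yx}=-1$ for every edge $xy$. The {\em surplus} of a spanning shortcut tree with in-order $v_1,\ldots,v_n$ is $\sum_{i<j}S_{v_iv_j}$. Let $\sigma(G)$ be the maximum surplus, where the empty tournament has surplus $0$. For $n\ge1$,
\begin{equation}\label{e:t}
t(G)=\frac12\binom n2+\frac{\sigma(G)}2-(n-1)\;.
\end{equation}
The {\em gain} of a vertex $v$ is
$$
g(v)=n-1+\sum_{x\in N^-(v)}\;\sum_{y\in N^+(v)}S_{xy}\;.
$$
Considering all choices of the root, we have
\begin{equation}\label{e:rec}
\sigma(G)=\max_v\big\{g(v)+\sigma(G[N^-(v)])+\sigma(G[N^+(v)])\big\}\;.
\end{equation}
Put $s(u)=\sum_xS_{ux}$ and $c(u,v)=\sum_xS_{ux}S_{vx}$. The identities in the first lemma restate the counts of transitive triples in \cite{yuster}.

\begin{lemma}\label{l:gain}
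We have $2g(v)=n-1+\sum_uS_{uv}s(u)$ for every $v$, and
$$
\frac1n\sum_vg(v)=\frac{n-1}2+\frac1{2n}\sum_us(u)^2\;.
$$
Moreover, $\sigma(G)\ge\frac12(n+1)\log(n+1)-n$.
\end{lemma}
\begin{proof}
Let $h=g(v)-(n-1)$. Edges inside a set contribute nothing to the sum of $s$ over that set. So the sum of $s$ over $N^-(v)$ is $|N^-(v)|+h$, and its sum over $N^+(v)$ is $-|N^+(v)|-h$. Subtracting gives the first identity, and summing it over $v$ gives the second.

The last claim holds for $n=0$. For $n\ge1$ choose a root with gain at least $(n-1)/2$. By (\ref{e:rec}), induction, and the convexity of $x\log x$,
$$
\sigma(G)\ge\frac{n-1}2+\frac{n+1}2\log\frac{n+1}2-(n-1)=\frac12(n+1)\log(n+1)-n\;.
$$
\end{proof}

In particular, the average gain is nonnegative in every tournament. By (\ref{e:rec}) and induction, so is $\sigma$, and $\sigma(G)\ge\frac1{2n}\sum_us(u)^2$. Using two levels of the tree we can also exploit large values of $c(u,v)$. Define
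$$
D(G)=\sum_{u\ne v}\big(s(u)^2+c(u,v)^2\big)\;,
$$
where the sum is over ordered pairs.

\begin{lemma}\label{l:D}
$\sigma(G)\ge D(G)/(24n^2)$.
\end{lemma}
\begin{proof}
For $u\ne v$, let $s_v(u)$ be the value of $s(u)$ computed in whichever of $G[N^-(v)]$ and $G[N^+(v)]$ contains $u$. Then
$$
2s_v(u)=\sum_{x\ne v}S_{ux}(1\pm S_{vx})=s(u)-S_{uv}\pm c(u,v)\;,
$$
so $c(u,v)^2\le12s_v(u)^2+3s(u)^2+3$. Replace the maximum in (\ref{e:rec}) by an average, and apply Lemma \ref{l:gain} to $G$ and to both neighborhoods of each vertex. This gives
\begin{align*}
\sigma(G)&\ge\frac{n-1}2+\frac1{2n}\sum_us(u)^2+\frac1{2n^2}\sum_{u\ne v}s_v(u)^2\\
&\ge\frac1{2n^2}\sum_{u\ne v}\big(1+s(u)^2+s_v(u)^2\big)\ge\frac{D(G)}{24n^2}\;.\qedhere
\end{align*}
\end{proof}

\section{Random tournaments}

Here we prove the upper bound of Theorem \ref{t:1}. The proof in \cite{yuster} bounds the gains simultaneously in all $n^{O(\log n)}$ sets that can span a subtree. We instead apply exponential moments to (\ref{e:rec}), so that each subtree pays only for the choice of its own root. The parameter of the moment depends on the size of the subtree, a device familiar from hierarchical models such as Derrida's generalized random energy model \cite{derrida}.

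Let $\sigma_r$ denote $\sigma(G)$ for a uniformly random tournament $G$ with $r$ vertices. Put $\theta_r=\sqrt{8\ln r}/r$, which is decreasing for $r\ge2$.

\begin{lemma}\label{l:upper}
There is a constant $C_0$ such that, with $\varphi(x)=2\gamma x^{3/2}+\frac32x+C_0$, all $r\ge2$ satisfy
$$
\E\exp(\theta_r\sigma_r)\le\exp\big(\theta_r\,r\,\varphi(\log r)\big)\;.
$$
\end{lemma}
\begin{proof}
We use induction on $r$. Since $\sigma_r\le r^2$, the claim holds for $r\le C_0$. So it suffices to carry out the inductive step for all $r$ above an absolute constant that does not depend on $C_0$.

Write $\theta=\theta_r$, $L=\log r$ and $\Delta=\varphi(L)-\varphi(L-1)$. Then $\Delta$ does not depend on $C_0$, and
\begin{equation}\label{e:Delta}
3\gamma\sqrt{L-1}+\frac32\le\Delta\le3\gamma\sqrt L+\frac32\;.
\end{equation}
For $2\le a<r$, Jensen's inequality and the induction hypothesis give
$$
\E e^{\theta\sigma_a}\le\big(\E e^{\theta_a\sigma_a}\big)^{\theta/\theta_a}\le e^{\theta a\varphi(\log a)}\;,
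$$
while $\sigma_0=\sigma_1=0$.

Fix a vertex $v$ and let $X_v$ be the expression in braces in (\ref{e:rec}). Condition on the edges at $v$, and let $a=|N^-(v)|$ and $b=|N^+(v)|$. Put $z=\log(1+|a-b|/r)$. Then $0\le z\le1$, $z\le2|a-b|/r$ and $\log\max\{a,b\}\le L-1+z$. As $\varphi$ is increasing and convex,
$$
\varphi(\log\max\{a,b\})\le\varphi(L)-\Delta+2\Delta|a-b|/r\;.
$$
The three summands of $X_v$ are conditionally independent. The last two are distributed as $\sigma_a$ and $\sigma_b$, and $g(v)-(r-1)$ is a sum of $ab\le r^2/4$ independent uniform signs. Using $\cosh\theta\le e^{\theta^2/2}$, the conditional expectation of $e^{\theta X_v}$ is at most
$$
\exp\Big(\theta r+\frac{\theta^2r^2}8+\theta r(\varphi(L)-\Delta)+2\theta\Delta|a-b|\Big)\;.
$$
Now $a-b$ is a sum of $r-1$ independent uniform signs, and $\theta^2\Delta^2r=O(\log^2r/r)$. So for large $r$ we have $\E e^{2\theta\Delta|a-b|}\le2e^{2\theta^2\Delta^2r}\le3$. Since $e^{\theta\sigma_r}\le\sum_ve^{\theta X_v}$,
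$$
\frac{\ln\E e^{\theta\sigma_r}}{\theta r}
\le\varphi(L)-\Delta+1+\frac{\theta r}8+\frac{\ln(3r)}{\theta r}
=\varphi(L)-\Delta+1+3\gamma\sqrt L+\frac{\ln3}{\sqrt{8\ln r}}\;.
$$
By (\ref{e:Delta}), this is at most $\varphi(L)$ for large $r$.
\end{proof}

Markov's inequality now shows that for all $r\ge2$ and $y\ge0$,
\begin{equation}\label{e:tail}
\Pr\big[\sigma_r\ge r\varphi(\log r)+yr\big]\le e^{-y\sqrt{8\ln r}}\;.
\end{equation}
Taking $y=1$ and using (\ref{e:t}), a uniformly random $n$-vertex tournament satisfies, with probability $1-o(1)$,
\begin{equation}\label{e:upper}
t(G)\le\frac12\binom n2+\gamma n\log^{3/2}n+\frac34n\log n+O(n)\;.
\end{equation}
This gives the upper bound of Theorem \ref{t:1}. The lower bound follows from (\ref{e:t}) and Lemma \ref{l:gain}. \qed

\section{Quadratic polynomials}

The gains in a random sub-tournament are quadratic polynomials in the indicator variables of the vertices. In this section we show that the maximum of many such polynomials lies well above their average, provided that their quadratic parts are nearly orthogonal. We use a smooth maximum and Gaussian interpolation, following Chernozhukov, Chetverikov and Kato \cite{CCK}; see Koike \cite{koike} for Gaussian approximation of maxima of quadratic forms. As we need a superpolynomially small failure probability, we control the interpolation error multiplicatively.

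The {\em spread} of a vector $y$ is $\spr(y)=\max_vy_v-\bar y$, where $\bar y$ is the average of its coordinates. Fix $q\in(0,1)$. Let $\xi=(\xi_x)_{x\in U}$ have independent coordinates, each distributed as $(\eta-q)/\sqrt{q(1-q)}$ for a Bernoulli variable $\eta$ of mean $q$. They are bounded and have mean $0$ and variance $1$. By Hoeffding's inequality and the Hanson--Wright inequality \cite[Theorem 1.1]{RV}, there is $c_q>0$ such that for every vector $a$, matrix $A$ and $y\ge1$,
\begin{equation}\label{e:HW}
\Pr\big[|\langle a,\xi\rangle|>y\|a\|_2\big]\le2e^{-c_qy}\;,\qquad
\Pr\big[|\langle\xi,A\xi\rangle-\tr A|>y\|A\|_F\big]\le2e^{-c_qy}\;.
\end{equation}

\begin{lemma}\label{l:quad}
Fix $q,\delta\in(0,1)$ and let $m$ be sufficiently large. Suppose that $|U|\le m$ and that $I$ is a set of size $M$, where $\sqrt m\le M\le m$. For $v\in I$ let
$$
Y_v=b_v+\langle\ell_v,\xi\rangle+\tfrac12\langle\xi,K_v\xi\rangle\;,
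$$
where $b_v\in\mathbb R$, $\ell_v\in\mathbb R^U$, and $K_v$ is a real symmetric matrix with zero diagonal. Put $\rho=\max_v\|K_v\|$ and $\Lambda=\max\{1,\max_v\|\ell_v\|_2\}$. Suppose that for all $u,v\in I$,
$$
\|\ell_v\|_\infty\le m^{-\delta}\;,\qquad\Lambda^2\rho\le m^{-\delta}\;,\qquad
\big|\tfrac12\tr(K_uK_v)-1_{u=v}\big|\le m^{-\delta}\;.
$$
Then $\spr(Y)\ge(1-\delta)\sqrt{2\ln M}$ with probability at least $1-e^{-\ln^4m}$.
\end{lemma}
\begin{proof}
Implicit constants may depend on $q$ and $\delta$. Put $\lambda=\ln m$ and $T=(1-\delta)\sqrt{2\ln M}$. For $y\in\mathbb R^I$ define
$$
f(y)=\Big(\sum_{v\in I}e^{\lambda(y_v-\bar y)}\Big)^{-\lambda^4}\;.
$$
Since $M\le e^\lambda$,
\begin{equation}\label{e:f}
e^{-\lambda^5(\spr(y)+1)}\le f(y)\le e^{-\lambda^5\spr(y)}\le1\;.
\end{equation}

We first bound the derivatives of $f$. With $\pi_v=e^{\lambda y_v}/\sum_ue^{\lambda y_u}$ we have $\partial_vf=\lambda^5(1/M-\pi_v)f$ and $\partial_u\pi_v=\lambda\pi_v(1_{u=v}-\pi_u)$. So for $j\le3$, the ratio $\partial_{v_1}\cdots\partial_{v_j}f/f$ is a linear combination of $O(1)$ products with coefficients $O(\lambda^{5j})$. Each product has $j$ factors of the forms $1/M$, $\pi_{v_i}$ or $1_{v_i=v_{i'}}$, and its sum over $(v_1,\ldots,v_j)\in I^j$ is $1$. Adding to $y$ a vector $z$ with $\|z\|_\infty\le\lambda^{-5}$ changes $f$ and each $\pi_v$ by a factor of at most $e^2$. Hence
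\begin{equation}\label{e:der}
\sum_{v_1,\ldots,v_j}\;\sup_{\|z\|_\infty\le\lambda^{-5}}|\partial_{v_1}\cdots\partial_{v_j}f(y+z)|=O(\lambda^{5j})f(y)\qquad(j\le3)\;.
\end{equation}

Write $B_v=b_v+\langle\ell_v,\xi\rangle$ and $Q_v=\frac12\langle\xi,K_v\xi\rangle$. Let $Z$ be a standard Gaussian vector in $\mathbb R^I$, independent of $\xi$. For $0\le\tau\le1$ set
$$
Y^\tau=B+\tau Q+\sqrt{1-\tau^2}\,Z\;,\qquad\Phi(\tau)=\E f(Y^\tau)\;.
$$
We will bound $\Phi(0)$ and then show that $\Phi$ grows slowly.

The set $\{y:\spr(y)\le T+2\}$ is convex. A convolution of log-concave functions is log-concave \cite{prekopa}, so the function $b\mapsto\Pr[\spr(b+Z)\le T+2]$ is log-concave on $\mathbb R^I$. It is unchanged by permuting the coordinates of $b$ or adding a constant to all of them. Averaging $b$ over its permutations shows that the maximum is attained at $b=0$. There its value is at most
$$
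\Pr[\bar Z>1]+\Pr\big[\max_vZ_v\le T+3\big]\le e^{-M/2}+e^{-M^\delta}\le e^{-\lambda^6}\;,
$$
because $\Pr[Z_v>T+3]=M^{-(1-\delta)^2+o(1)}\ge M^{\delta-1}$. Conditioning on $B$ and using (\ref{e:f}), we obtain
\begin{equation}\label{e:Phi0}
\Phi(0)\le e^{-\lambda^5(T+2)}+e^{-\lambda^6}\;.
\end{equation}

For $0<\tau<1$, Gaussian integration by parts gives
$$
\Phi'(\tau)=\frac12\sum_{v\in I}\sum_{x\in U}\E\big[\xi_x(K_v\xi)_x\,\partial_vf(Y^\tau)\big]-\tau\sum_{v\in I}\E\,\partial_v^2f(Y^\tau)\;.
$$
Let $d_u=\ell_u+\tau K_u\xi$. As the matrices have zero diagonal, $(K_v\xi)_x$ and $d_u(x)$ do not depend on $\xi_x$, and $Y_u^\tau$ is an affine function of $\xi_x$ with slope $d_u(x)$. Since $\xi_x$ takes only two values, for a smooth function $\psi$ the expectation $\E[\xi_x\psi(\xi_x)]$ is the slope of the chord of $\psi$ between these values. It therefore equals $\E\psi'(\xi_x)+O(\max|\psi''|)$, with the maximum taken between the two values. Applying this to each term, with all variables other than $\xi_x$ fixed, gives $\Phi'(\tau)\le\E[\Sigma_2+O(\Sigma_3)]$, where
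\begin{align*}
\Sigma_2&=\sum_{u,v}\big|\tfrac12\langle K_v\xi,d_u\rangle-\tau1_{u=v}\big|\cdot|\partial_u\partial_vf(Y^\tau)|\;,\\
\Sigma_3&=\sum_{u,v,w}\Big(\sum_x|(K_v\xi)_x\,d_u(x)\,d_w(x)|\Big)\sup_z|\partial_u\partial_v\partial_wf(Y^\tau+z)|\;.
\end{align*}
The supremum is over $\|z\|_\infty\le\max_u\|d_u\|_\infty/\sqrt{q(1-q)}$.

Every row of $K_v$ has Euclidean norm at most $\rho$. Also $\|K_v\ell_u\|_2\le\Lambda\rho$ and $\|K_uK_v\|_F\le\rho\|K_v\|_F\le2\rho$. By (\ref{e:HW}), outside an event of probability $e^{-\Omega(\lambda^7)}$, all $u,v$ satisfy
$$
\|K_v\xi\|_\infty\le\rho\lambda^7\;,\quad
|\langle K_v\xi,\ell_u\rangle|\le\Lambda\rho\lambda^7\;,\quad
|\langle K_u\xi,K_v\xi\rangle-\tr(K_uK_v)|\le2\rho\lambda^7\;.
$$
Suppose these bounds hold. Then each coefficient in $\Sigma_2$ is $O(m^{-\delta}\lambda^7)$. We have $\|d_u\|_2\le\Lambda+2\le3\Lambda$, so by the Cauchy--Schwarz inequality each inner sum in $\Sigma_3$ is at most $9\Lambda^2\rho\lambda^7\le9m^{-\delta}\lambda^7$. Finally $\|d_u\|_\infty=O(m^{-\delta}\lambda^7)$, so the supremum involves only vectors with $\|z\|_\infty\le\lambda^{-5}$. By (\ref{e:der}), both $\Sigma_2$ and $\Sigma_3$ are $O(m^{-\delta}\lambda^{22})f(Y^\tau)$.

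On the exceptional event both sums are at most $m^{O(1)}$, since the coordinates of $\xi$ are bounded and the derivatives involved are $O(\lambda^{15})$ everywhere. Thus $\Phi'(\tau)\le\Phi(\tau)+e^{-\lambda^6}$. Integrating, and using (\ref{e:Phi0}) and $T+2\le\lambda$, we get
$$
\E f(Y)=\Phi(1)\le e\big(\Phi(0)+e^{-\lambda^6}\big)\le9e^{-\lambda^5(T+2)}\;.
$$
By (\ref{e:f}) and Markov's inequality, $\Pr[\spr(Y)\le T]\le9e^{-\lambda^5}\le e^{-\lambda^4}$.
\end{proof}

\section{Sampled and perturbed tournaments}

We now prove Theorems \ref{t:2} and \ref{t:3}. Fix $q\in(0,1)$ and $\eps\in(0,1/6)$; implicit constants may depend on both. Put
$$
\Gamma(r)=3\gamma(1-q)\,r\sqrt{\log r}=(1-q)\frac r2\sqrt{2\ln r}\;.
$$
A tournament $G$ with $r$ vertices is {\em rich} if $\sigma(G)\ge r\log^2r$. It is {\em good} if it is rich or has a vertex with gain at least $(1-\eps)\Gamma(r)$. The main step is to show that a random sub-tournament of an arbitrary tournament is good.

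\begin{lemma}\label{l:good}
Let $r_0$ be sufficiently large in terms of $q$ and $\eps$. Let $H$ be any tournament, and let $R$ contain each vertex $x$ of $H$ independently with probability $q_x\le q$. The probability that $|R|\ge r_0$ and $H[R]$ is not good is at most $e^{-\ln^3r_0}$.
\end{lemma}
\begin{proof}
We can generate $R$ in two rounds, keeping $x$ with probability $q_x/q$ in the first and with probability $q$ in the second. By conditioning on the first round, we may assume that $H$ has $m\ge r_0$ vertices and that every $q_x$ equals $q$.

Call an event {\em very likely} if it fails with probability at most $m^{O(1)}e^{-\ln^4m}$. It suffices to show that $H[R]$ is very likely good. By Hoeffding's inequality, a sum of at most $m$ independent variables in $[-1,1]$ is very likely within $\sqrt m\ln^3m$ of its mean. In particular $r=|R|$ is very likely $(1+o(1))qm$. Let $\eta$ be the indicator vector of $R$, and let $S$, $s$, $c$ and $D$ refer to $H$. Put $\delta=\eps/200$ and $\kappa=m^{2\delta}$.

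Suppose first that $D>\kappa m^3$. Let
$$
X=\sum_{u\ne v}\eta_u\eta_v\big(s(u)^2+c(u,v)^2\big)\;,
$$
so that $\E X=q^2D$. Changing $\eta_x$ changes $X$ by at most $w_x$, the contribution to $D$ of the pairs containing $x$. We have $w_x\le4m^3$ and $\sum_xw_x=2D$, so $\sum_xw_x^2\le8m^3D$. The bounded differences inequality gives $\Pr[X<q^2D/2]\le e^{-q^4\kappa/16}$. Also, very likely, all the sums $\sum_xS_{ux}\eta_x$ and $\sum_xS_{ux}S_{vx}\eta_x$ are within $\sqrt m\ln^3m$ of $qs(u)$ and $qc(u,v)$, respectively. Using $(y+z)^2\ge y^2/2-z^2$, it is thus very likely that
$$
D(H[R])\ge\frac{q^2}2X-2m^3\ln^6m=\Omega(\kappa m^3)\;.
$$
By Lemma \ref{l:D} we then have $\sigma(H[R])=\Omega(\kappa m)$, so $H[R]$ is rich.

From now on suppose that $D\le\kappa m^3$. Then
\begin{equation}\label{e:norm}
\|S\|^4\le\|SS^{\mathsf T}\|_F^2=\sum_{u,v}c(u,v)^2\le2\kappa m^3\;.
\end{equation}
We divide most of the vertices into blocks to which Lemma \ref{l:quad} applies. Call $v$ {\em typical} if
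$$
\sum_{u:\,u\ne v}\big(s(u)^2+s(v)^2+c(u,v)^2\big)\le\kappa^2m^2\;.
$$
All but at most $2m/\kappa$ vertices are typical. If $v$ is typical then $|s(v)|\le2\kappa\sqrt m\le m/\kappa$, and the set
$$
J(v)=\big\{u\ne v:\ \max\{|s(u)|,|c(u,v)|\}>m/\kappa\big\}
$$
has at most $\kappa^4$ elements. Join two typical vertices $u,v$ if $|c(u,v)|>m/\kappa$. This graph has maximum degree at most $\kappa^4$. So we can remove from it independent sets of size $M_0=\lfloor m/\kappa^6\rfloor$ until fewer than $(\kappa^4+1)M_0\le m/\kappa$ vertices remain. These sets are the {\em blocks}. They are disjoint and cover all but at most $3m/\kappa$ vertices of $H$.

Fix a block $P$. We claim that, very likely, the gains in $H[R]$ of the vertices of $I=P\cap R$ have spread at least $(1-\eps/2)\Gamma(r)$.

For $v\in P$, let $W_v$ be the symmetric matrix with $(W_v)_{xy}=(W_v)_{yx}=S_{xy}$ for $x\in N^-(v)$ and $y\in N^+(v)$, and with all other entries zero. If $v\in I$, its gain in $H[R]$ is $r-1+\frac12\langle\eta,W_v\eta\rangle$. The norm of $W_v$ equals that of a submatrix of $S$, so $\|W_v\|\le\|S\|$. Writing $\one$ for the all-ones vector, for $x,y\ne v$ we have
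\begin{equation}\label{e:W}
(W_v)_{xy}=\tfrac12S_{xy}(S_{xv}-S_{yv})\;,\qquad
(W_v\one)_x=\tfrac12\big(S_{xv}s(x)+c(x,v)-1\big)\;.
\end{equation}

Let $F=P\cup\bigcup_{v\in P}J(v)$ and $U=V(H)\setminus F$, so $|F|\le m/\kappa$. Expose $R\cap F$, which determines $I$. Let $\mu$ be the vector equal to $\eta$ on $F$ and to $q$ on $U$. It is very likely that
$$
M=|I|\ge qM_0/2\ge m^{1-\eps/10}\qquad\text{and}\qquad
\|W_v(\mu-q\one)\|_\infty\le\sqrt m\ln^3m\quad\text{for all }v\in P\;.
$$
Condition on any such outcome. We can write $\eta=\mu+\sqrt{q(1-q)}\,\xi$, where $\xi$ vanishes on $F$ and is distributed on $U$ as in Section 4. Put $\nu=q(1-q)m/2$ and $Y_v=\langle\eta,W_v\eta\rangle/(2\nu)$ for $v\in I$. Then $Y_v$ has the form required in Lemma \ref{l:quad}, with
$$
\ell_v=\frac{\sqrt{q(1-q)}}{\nu}\,(W_v\mu)\big|_U\;,\qquad K_v=\frac2m\,W_v\big|_{U\times U}\;.
$$

We check the hypotheses of that lemma. Since $v$ is typical and $U$ avoids $J(v)\cup\{v\}$, (\ref{e:W}) and our conditioning give $\|\ell_v\|_\infty=O(1/\kappa)$ and $\|\ell_v\|_2=O(\kappa)$. By (\ref{e:norm}), $\|K_v\|=O((\kappa/m)^{1/4})$, so $\Lambda^2\rho=O(\kappa^{9/4}m^{-1/4})=O(1/\kappa)$. For $u,v\in I$, (\ref{e:W}) gives
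\begin{align*}
\frac12\tr(K_uK_v)&=\frac1{2m^2}\sum_{x,y\in U}(S_{xu}-S_{yu})(S_{xv}-S_{yv})\\
&=\frac1{m^2}\Big(|U|\sum_{x\in U}S_{xu}S_{xv}-\sum_{x\in U}S_{xu}\sum_{y\in U}S_{yv}\Big)=1_{u=v}+O(1/\kappa)\;.
\end{align*}
Here we used that $|F|$, $|s(u)|$, $|s(v)|$ and, for $u\ne v$, also $|c(u,v)|$ are at most $m/\kappa$. As $1/\kappa=m^{-2\delta}$, all the hypotheses hold. So the spread of the gains on $I$, which equals $\nu\spr(Y)$, is very likely at least
$$
(1-\delta)\nu\sqrt{2\ln M}\ge(1-\eps/2)\Gamma(r)\;.
$$
This proves the claim.

Very likely the claim holds for all blocks at once. Suppose that it does, and that every gain in $H[R]$ is below $(1-\eps)\Gamma(r)$. Then the average gain on $P\cap R$ is at most $-\eps\Gamma(r)/2$ for every block $P$. Only $o(r)$ vertices of $R$ lie outside the blocks, and each has gain below $\Gamma(r)$. So the sum of all gains in $H[R]$ is negative, which contradicts Lemma \ref{l:gain}. Hence $H[R]$ is very likely good.
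\end{proof}

Following \cite{yuster}, an {\em agreement set of depth $k$} is a set $N^{e_1}(v_1)\cap\cdots\cap N^{e_k}(v_k)$, where $v_1,\ldots,v_k$ are distinct vertices and $e_1,\ldots,e_k\in\{+,-\}$. For $k=0$ it is the whole vertex set. In a spanning shortcut tree, the vertex set of a subtree rooted at depth $k$ is an agreement set of depth $k$. A {\em greedy tree} is obtained by taking a vertex of maximum gain as the root and recursing on the sub-tournaments induced by its two neighborhoods.

\begin{lemma}\label{l:tree}
Let $G$ be a tournament with $n$ vertices, where $n$ is sufficiently large. Suppose that every agreement set of size at least $n^\eps$ and of depth between $\eps\log n$ and $\log n$ induces a good tournament. Then
$$
t(G)\ge\frac12\binom n2+(1-q-6\eps)\gamma n\log^{3/2}n\;.
$$
If, in addition, no agreement set of size at least $n^\eps$ and depth at most $\log n$ induces a rich tournament, then every greedy tree has at least this many shortcuts.
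\end{lemma}
\begin{proof}
Let $k_0=\lfloor(1-2\eps)\log n\rfloor$. Build a tree greedily, with one exception. On reaching, at depth less than $k_0$, a set of size at least $n^\eps$ that induces a rich tournament, stop and use an optimal tree on that set. Under the additional hypothesis the exception never occurs.

The surplus of the tree is a sum of nonnegative terms, one for each nonempty set $R$ reached. The term is $\sigma(G[R])$ if we stopped at $R$, and otherwise it is the maximum gain in $G[R]$. Divide this term equally among the vertices of $R$.

Disregard the vertices chosen as roots at depths below $k_0$. For each $k<k_0$, disregard also the vertices of the sets reached at depth $k$ whose size is less than $n^{1-\eps}2^{-k}$. At most $2^{k_0}+k_0n^{1-\eps}=o(n)$ vertices are disregarded.

Consider any other vertex. If it lies in a set at which we stopped, it receives at least $\eps^2\log^2n$. Otherwise, for each $k<k_0$ it lies in a set reached at depth $k$, of size at least $n^{1-\eps}2^{-k}\ge n^\eps$, whose tournament is not rich. For $k\ge\eps\log n$ this tournament is good, so the vertex receives at least
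$$
3\gamma(1-\eps)(1-q)\sum_{\eps\log n\le k<k_0}\sqrt{(1-\eps)\log n-k}\;.
$$
The sum is $\frac23\big((1-2\eps)^{3/2}-\eps^{3/2}+o(1)\big)\log^{3/2}n\ge\frac23(1-4\eps)\log^{3/2}n$. In both cases the vertex receives at least $2\gamma(1-q)(1-5\eps)\log^{3/2}n$. Summing over the vertices and converting surplus to shortcuts as in (\ref{e:t}) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
It suffices to prove both bounds with $7\eps$ in place of $\eps$, for every $\eps\in(0,1/6)$. In a tournament with at most $n^2$ vertices, there are $e^{O(\ln^2n)}$ choices of vertices and signs defining an agreement set of depth at most $\log n$. We apply Lemma \ref{l:good} to these choices with $r_0=n^\eps$, so the total failure probability is at most
\begin{equation}\label{e:union}
e^{O(\ln^2n)}e^{-\eps^3\ln^3n}\le n^{-4}\;.
\end{equation}

For (i), take $q=\eps$ and $C=\eps^{-1}\ln(1/\eps)$. Fix $k$ with $\eps\log n\le k\le\log n$, distinct vertices $v_1,\ldots,v_k$, and $k$ signs. Condition on the tournament $G-\{v_1,\ldots,v_k\}$. Whether one of its vertices belongs to the agreement set depends only on the $k$ edges joining it to $v_1,\ldots,v_k$. These events are independent, and each has probability at most $(1-p)^k\le e^{-C\eps}=q$. So Lemma \ref{l:good} applies. By (\ref{e:union}), $G$ satisfies the first hypothesis of Lemma \ref{l:tree} with probability at least $1-n^{-4}$, and (i) follows.

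For (ii), let $q$ be the least integer multiple of $\eps$ with $q\ge n/N$. If $q\ge1$, the required bound follows from the lower bound of Theorem \ref{t:1}. So assume $q<1$, which leaves finitely many values of $q$. If $N>n^2$ then $q=\eps$, and we may first pass to a uniformly random sub-tournament of order $n^2$ and condition on it. Thus we may assume that $N\le n^2$ and $n/N\le q$.

Let $X$ contain each vertex of $H$ independently with probability $n/N$. Every agreement set of $H[X]$ is the intersection of $X$ with an agreement set of $H$ of the same depth. Apply Lemma \ref{l:good} to the sub-tournaments induced by the agreement sets of $H$ of depth at most $\log n$. By (\ref{e:union}), with probability at least $1-n^{-4}$, all these intersections of size at least $n^\eps$ induce good tournaments. The most likely value of $|X|$ is $n$, so $\Pr[|X|=n]\ge1/(n^2+1)$. Conditioned on this event, $H[X]$ is distributed as $G$, and the failure probability is at most $1/n$. Lemma \ref{l:tree} now gives (ii).
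\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
The formula for $t(G)$ follows from (\ref{e:upper}) and Theorem \ref{t:3}(i) with $p=1/2$. It remains to analyze a greedy tree.

Given the edges at its defining vertices, an agreement set induces a uniformly random tournament. If its size is at least $n^\eps$, then by (\ref{e:tail}) this tournament is rich with probability $e^{-\Omega(\log^{5/2}n)}$. A union bound over the $e^{O(\ln^2n)}$ choices shows that the additional hypothesis of Lemma \ref{l:tree} holds with probability $1-o(1)$. The first hypothesis, with $q=\eps$, was verified in the preceding proof. As $\eps$ is arbitrary, a greedy tree has the required number of shortcuts.

By Lemma \ref{l:gain}, all gains in a tournament with $r$ vertices can be computed in $O(r^2)$ time. The size of an agreement set of depth $k$ is binomial with mean at most $n2^{-k}$. By Chernoff's inequality and the same union bound, with probability $1-o(1)$ all agreement sets of depth $k\le\log n$ have size at most $2n2^{-k}+\log^3n$. Level $k$ then takes $O(n^22^{-k}+n\log^3n)$ time. The sets left at depth $\lfloor\log n\rfloor$ have size $O(\log^3n)$, and completing their trees takes $O(n\log^6n)$ time altogether. So the total running time is $O(n^2)$.
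\end{proof}

We close by noting what is missing for a matching lower bound on $t(n)$. Lemma \ref{l:tree} is deterministic, but not every large tournament is good. For instance, the gain condition fails in every large regular tournament, where all gains equal $(r-1)/2$, and the upper bound (\ref{e:tail}) suggests no reason for such a tournament to be rich. A proof of the conjecture along these lines would have to show that small gains cannot persist through many levels of the recursion.

\end{document}
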